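\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title{A chain rule for characteristic functions of multicontractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\RR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\WW{{\mathcal W}}
\def\XX{{\mathcal X}}
\def\YY{{\mathcal Y}}
\def\ZZ{{\mathcal Z}}
\def\Jfr{{\mathfrak J}}
\def\Lfr{{\mathfrak L}}
\def\Rfr{{\mathfrak R}}
\def\lfr{{\mathfrak l}}
\def\Fn{{\mathfrak F_n}}
\def\Fm{{\mathfrak F_m}}
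\def\CCC{{\mathbb C}}
\def\<{\langle}
\def\>{\rangle}
\def\ph{\varphi}
\def\vac{e_\emptyset}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curv}{curv}

\begin{document}

\begin{abstract}
Benhida and Timotin described how the Poisson kernel and the characteristic function of a row contraction change under an automorphism of the noncommutative ball. We solve this problem for an arbitrary free holomorphic map between two such balls. The answer is a substitution formula with explicit boundary corrections, and we determine the maps for which no correction is needed. We also answer a question of Popescu: his curvature invariant is not preserved by any automorphism that moves the origin.
\end{abstract}

\maketitle

\section{Introduction}

Popescu's extension \cite{P1,P2,P4} of the Sz.-Nagy--Foias theory \cite{SNF} attaches two operators to a row contraction, or \emph{multicontraction}, $T=(T_1,\dots,T_n)$. These are the Poisson kernel $K_T$ and the characteristic function $\Theta_T$; the second is a complete unitary invariant when $T$ is completely noncoisometric (c.n.c.). Their compressions serve the same purposes for commuting multicontractions and, more generally, for constrained ones \cite{P6}.

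A free holomorphic map $\ph$ from the noncommutative $n$-ball to the $m$-ball produces a new multicontraction $\ph(T)$, and one would like to compute $K_{\ph(T)}$ and $\Theta_{\ph(T)}$. Benhida and Timotin did this when $\ph$ is one of the automorphisms of Voiculescu \cite{V}: up to unitary identifications, $\Theta_{\ph(T)}$ is $\Theta_T\circ\ph^{-1}$ \cite[Theorems 5.1 and 6.2]{BT}. Popescu proved the rule by other means, allowing also $n=\infty$ \cite{P7}. He later applied it to homogeneous multicontractions \cite{P9}, and studied automorphisms and Berezin kernels of polyballs \cite{P10}. Compositions of general free holomorphic maps and their boundary functions are treated in \cite{P8}. As far as we know, however, for $n\ge2$ the characteristic function of $\ph(T)$ has been determined only for automorphisms. Indeed, the rule involves $\ph^{-1}$.

In this paper we remove the restriction on $\ph$, for all finite $n$ and $m$. The inverse is replaced by a linear fractional map $\ph^\sharp$ with operator coefficients, which does not depend on $T$. For every $\ph$ and every strict multicontraction $T$,
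\begin{equation}\label{eq:intro}
\Theta_T\circ\ph^\sharp\ \cong\ \Theta_{\ph(T)}\oplus(\text{a constant unitary}).
\end{equation}
When $\|T\|=1$ this may fail, and $\Theta_T\circ\ph^\sharp$ has to be replaced by an explicit $2\times2$ matrix of which it is a corner. We also find out when the other entries can be avoided. A formula of type \eqref{eq:intro}, with any substitution at all, holds for all pure $T$ exactly when $\ph$ is inner. For $n\ge 2$, it holds for all c.n.c.\ $T$ exactly when $\ph$ is inner with range of finite codimension. In particular, the theorem of Benhida and Timotin characterizes the automorphisms among all self-maps if $n\ge2$.

Sections \ref{se:prelim}--\ref{se:maps} are preparatory. The transformation rules are Theorems~\ref{th:main} and~\ref{th:clean}; their constrained form is Theorem~\ref{th:constrained}, and the converse is Theorem~\ref{th:converse}. The last section concerns a question raised in the introduction of \cite{P7}: do automorphisms preserve the curvature of pure multicontractions? We show that, if $n\ge2$ and the automorphism $\ph$ moves the origin, the curvatures of $T$ and $\ph(T)$ can be prescribed independently in $[0,1)$.

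The proof in \cite{BT} is based on Redheffer products. For a general $\ph$ the inverses occurring in these products need not exist, so we work with isometric dilations instead. Two known ideas enter the description of $\ph^\sharp$: the double decomposition of the wandering space of a product of commuting isometries, due to Berger, Coburn and Lebow \cite{BCL}, and the exchange of state and coefficient spaces in a unitary realization, used by Agler and McCarthy for distinguished varieties \cite{AM}.

\section{Preliminaries}\label{se:prelim}

\subsection{The Fock space}
Our notation is that of \cite{BT}. The Fock space $\Fn=\bigoplus_{k\ge0}(\CCC^n)^{\otimes k}$ has the orthonormal basis $(e_w)$, indexed by the words in the letters $1,\dots,n$. The creation operators are $L_ie_w=e_{iw}$ and $R_ie_w=e_{wi}$; we use the same symbols on $\Fm$. The tuples $L$ and $R$ are unitarily equivalent, by reversal of words. They generate the weakly closed unital algebras $\Lfr_n$ and $\Rfr_n$, while $\lfr_n$ is the norm closed unital algebra generated by $L$. We write $A_w=A_{i_1}\cdots A_{i_k}$ for $w=i_1\cdots i_k$, and $X^{(m)}$ for the direct sum of $m$ copies of an operator $X$.

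An \emph{$n$-multicontraction} on $\HH$ is an $n$-tuple $A$ whose row operator $A:\HH^n\to\HH$ is a contraction. We call it \emph{strict}, \emph{isometric} or \emph{unitary} if the row operator is a strict contraction, an isometry or a unitary.

An operator $\Fn\otimes\EE\to\Fn\otimes\EE_*$ is \emph{multianalytic} if it intertwines the operators $L_i\otimes I$. A multianalytic unitary maps $\vac\otimes\EE$ onto $\vac\otimes\EE_*$. It is therefore \emph{constant}, that is, of the form $I\otimes Z$.

\subsection{Functional calculus}\label{ss:calculus}
We recall some facts from \cite{P3,P4}. A multianalytic operator has a Fourier series $f(R)=\sum_wR_w\otimes f_w$. For any $n$-multicontraction $A$ and $r<1$, the series $f(rA)=\sum_kr^k\sum_{|w|=k}A_w\otimes f_w$ converges in norm, and $\|f(rA)\|\le\|f(R)\|$. We denote by $f(A)$ the strong limit of $f(rA)$ as $r\to1$, when it exists. The limit exists for $A=R$ and $A=L$, and for all $A$ if $f(L)\in\lfr_n$. Clearly
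\begin{equation}\label{eq:inter}
XA_i=A'_iX\ \text{ for all } i\quad\Longrightarrow\quad (X\otimes I)f(rA)=f(rA')(X\otimes I).
\end{equation}

We say that $A$ is \emph{absolutely continuous} (compare \cite{DLP}) if the ranges of the bounded operators $X:\Fn\to\HH$ with $XL_i=A_iX$ span a dense subspace of $\HH$. By \eqref{eq:inter} and uniform boundedness, $f(A)$ then exists for every $f$. The property passes to direct sums. It also passes from $A$ to $A'$ if there is an intertwiner $X$ with dense range, and so to restrictions to reducing subspaces.

One example will be used twice. Embed $\WW^{[k]}=\Fn\otimes(\CCC^n)^{\otimes k}$ isometrically in $\WW^{[k+1]}$ by
\[
\xi\otimes\eta\mapsto n^{-1/2}\sum_iR_i\xi\otimes(e_i\otimes\eta).
\]
These embeddings intertwine the operators $L_i\otimes I$. On the Hilbert space inductive limit $\WW$ we thus obtain an absolutely continuous isometric multicontraction $W^\circ$ that extends $L$. It is unitary, since the image of $\WW^{[k]}$ is orthogonal to $\vac\otimes(\CCC^n)^{\otimes(k+1)}$. Giving $e_w\otimes\eta\in\WW^{[k]}$ the degree $|w|-k$ is compatible with the embeddings, and so
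\begin{equation}\label{eq:grading}
\WW=\bigoplus_{k\in\mathbb Z}\WW_k,\qquad W^\circ(\WW_k^n)=\WW_{k+1}.
\end{equation}

\section{Multicontractions}\label{se:multi}

For a contraction $C$, put $D_C=(I-C^*C)^{1/2}$ and $\DD_C=\overline{\ran D_C}$. The \emph{Julia operator} $\left(\begin{smallmatrix}C&D_{C^*}\\ D_C&-C^*\end{smallmatrix}\right)$, with second summands $\DD_{C^*}$ in the domain and $\DD_C$ in the range, is unitary.

\begin{definition}
Let $T$ be an $n$-multicontraction on $\HH$. Its \emph{Poisson kernel} $K_T:\HH\to\Fn\otimes\DD_{T^*}$ is given by $K_Th=\sum_we_w\otimes D_{T^*}T_w^*h$. Its \emph{characteristic function} is the multianalytic contraction $\Theta_T=\Theta_T(R):\Fn\otimes\DD_T\to\Fn\otimes\DD_{T^*}$, where, for strict $A$,
\begin{equation}\label{eq:theta}
\Theta_T(A)=-I\otimes T+(I\otimes D_{T^*})\Big(I-\sum_iA_i\otimes T_i^*\Big)^{-1}[A_1\otimes I\ \cdots\ A_n\otimes I](I\otimes D_T).
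\end{equation}
\end{definition}

One has $K_T^*K_T=I-\lim_k\sum_{|w|=k}T_wT_w^*$. The multicontraction $T$ is \emph{pure} if $K_T$ is an isometry, and \emph{c.n.c.}\ if $K_T$ is injective.

An \emph{isometric dilation} of $T$ is an isometric multicontraction $V$ on $\KK\supset\HH$ with $V_i^*|\HH=T_i^*$. It is \emph{minimal} if $\KK=\bigvee_wV_w\HH$. For any Hilbert space $\EE\supset\DD_T$ there is an isometric dilation on $\HH\oplus(\Fn\otimes\EE)$, namely
\begin{equation}\label{eq:V}
V^{T,\EE}_i(h\oplus\xi)=T_ih\oplus\big(\vac\otimes D_T\iota_ih+(L_i\otimes I)\xi\big),
\end{equation}
where $\iota_i:\HH\to\HH^n$ is the $i$th injection. We set
\[
\EE_*=\DD_{T^*}\oplus(\EE\ominus\DD_T),\qquad \Theta_T^\EE=\Theta_T\oplus I:\Fn\otimes\EE\to\Fn\otimes\EE_*,
\]
and regard $K_T$ also as an operator into $\Fn\otimes\EE_*$.

By the Wold decomposition \cite{P1}, an isometric multicontraction $V$ on $\KK$ is, in a unique way, the direct sum of a unitary one and a multiple of $L$. A \emph{Wold map} for $V$ is a coisometry $\Pi:\KK\to\Fn\otimes\EE_*$ with $\Pi V_i=(L_i\otimes I)\Pi$, whose kernel is the space of the unitary summand. Two Wold maps differ by a constant unitary. We use Popescu's dilation theory \cite{P1,P2,P6} in the following form.

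\begin{proposition}\label{pr:popescu}
The dilation $V^{T,\DD_T}$ is minimal, and every minimal isometric dilation of $T$ is equivalent to it by a unitary fixing $\HH$. The row $[K_T\ \ \Theta_T]$ is a Wold map for $V^{T,\DD_T}$, and it is unitary if and only if $T$ is pure.
\end{proposition}

Consequently, $[K_T\ \ \Theta_T^\EE]$ is a Wold map for $V^{T,\EE}$. The next lemma is immediate from \eqref{eq:V}.

\begin{lemma}\label{le:functor}
Let $A,A'$ be $m$-multicontractions, $\EE\supset\DD_A$ and $\EE'\supset\DD_{A'}$. Suppose that $XA_j=A_j'X$ for all $j$, and that $J:\EE\to\EE'$ satisfies $JD_A=D_{A'}X^{(m)}$. Then $X\oplus(I\otimes J)$ intertwines $V^{A,\EE}$ with $V^{A',\EE'}$.
\end{lemma}

As in \cite{SNF}, constant unitary summands will have to be discarded.

\begin{definition}
Let $A$ be an $m$-multicontraction. We say that $\Theta_A$ is the \emph{pure part} of $\Xi:\Fm\otimes\EE\to\Fm\otimes\EE_*$ if
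\begin{equation}\label{eq:purepart}
\Xi=(I\otimes Z_*)\Theta_A(I\otimes Z^*)+I\otimes Z_0,
\end{equation}
where $Z:\DD_A\to\EE$ and $Z_*:\DD_{A^*}\to\EE_*$ are isometries, and $Z_0$ is a partial isometry with initial space $\ker Z^*$ and final space $\ker Z_*^*$.
\end{definition}

Since $\|Ax\|<\|x\|$ for nonzero $x\in\DD_A$, the space $\ker Z^*$ is precisely the one on which the constant coefficient of $\Xi$ is isometric. Thus $\Xi$ determines $\Theta_A$ up to constant unitary factors.

\begin{lemma}\label{le:purepart}
Let $V$, acting on $\KK\supset\HH$, be an isometric dilation of the $m$-multicontraction $A$, and let $\Pi$ be a Wold map for $V$. Suppose that $\Omega:\Fm\otimes\EE\to\KK$ is an isometry with range $\KK\ominus\HH$, and that $\Omega(L_j\otimes I)=V_j\Omega$. Then \eqref{eq:purepart} holds for $\Xi=\Pi\Omega$, and $\Pi|\HH=(I\otimes Z_*)K_A$.
\end{lemma}

\begin{proof}
The subspace $\bigvee_wV_w\HH$ reduces $V$ to a minimal dilation. Its orthogonal complement lies in $\ran\Omega$, so on this complement $V$ is a multiple of $L$. By Proposition~\ref{pr:popescu} we may therefore assume that $V=V^{A,\EE'}$ for some $\EE'\supset\DD_A$. Then $\Omega$ is a multianalytic unitary onto $\Fm\otimes\EE'$, hence a constant, and $\Pi$ is $[K_A\ \ \Theta_A\oplus I]$ followed by a constant unitary. Both assertions follow.
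\end{proof}

\section{Maps between balls}\label{se:maps}

We denote by $\cS(n,m)$ the set of $m$-multicontractions $\ph=(\ph_1,\dots,\ph_m)$ on $\Fn$ with entries in $\Lfr_n$, whose row $\ph(0)$ of constant coefficients satisfies $\|\ph(0)\|<1$. These are the boundary functions of the free holomorphic maps from the open noncommutative $n$-ball to the open $m$-ball \cite{P7,P8}. We fix $\ph\in\cS(n,m)$.

\subsection{The general case: the dual map}
The following fact is essentially known (compare \cite{P8}); we include a short proof.

\begin{lemma}\label{le:pure}
The multicontraction $\ph$ is pure.
\end{lemma}

\begin{proof}
Let $Q=\lim_k\sum_{|w|=k}\ph_w\ph_w^*$, so that $Q=\sum_j\ph_jQ\ph_j^*$. Suppose that $Qe_v=0$ whenever $|v|<|w|$. The vector $\ph_j^*e_w-\overline{\ph_j(0)}e_w$ is a combination of such $e_v$, and so $\<Qe_w,e_w\>=\|\ph(0)\|^2\<Qe_w,e_w\>$. Thus $Qe_w=0$, and $Q=0$ by induction.
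\end{proof}

Since $\ph$ commutes with the $R_i$, we have $\<D_\ph R_i^{(m)}\xi,D_\ph R_l^{(m)}\eta\>=\delta_{il}\<D_\ph\xi,D_\ph\eta\>$. Hence the relations
\begin{equation}\label{eq:S}
S_iD_\ph=D_\ph R_i^{(m)},\qquad i=1,\dots,n,
\end{equation}
define an absolutely continuous isometric multicontraction on $\DD_\ph$. In its Wold decomposition, replace each copy of $L$ by the extension $W^\circ$. The result is an absolutely continuous \emph{unitary} multicontraction $S$, acting on a space $\DD\supset\DD_\ph$, which still satisfies \eqref{eq:S}. Put $\XX=\DD_{\ph^*}\oplus(\DD\ominus\DD_\ph)$. By Lemma~\ref{le:pure}, the Wold map
\[
U=[K_\ph\ \ \Theta_\ph^\DD]:\Fn\oplus(\Fm\otimes\DD)\to\Fm\otimes\XX
\]
of $V^{\ph,\DD}$ is unitary.

\begin{definition}
The \emph{dual map} of $\ph$ is the isometric $n$-multicontraction on $\Fm\otimes\XX$ given by
\[
\ph^\sharp_i=U\big(R_i\oplus(I_\Fm\otimes S_i)\big)U^*.
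\]
\end{definition}

However complicated $\ph$ may be, its dual is linear fractional. Realizations of the form \eqref{eq:real} below are well known \cite{BV}; what we need is their relation with $\ph^\sharp$.

\begin{proposition}\label{pr:dual}
There is a unitary $Y=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right):\XX\oplus\CCC^m\to\CCC\oplus\XX^n$, with $b=\ph(0)$, such that, for strict $A$,
\begin{equation}\label{eq:real}
\ph_j(A)=b_jI+(I\otimes a)\Big(I-\sum_lA_l\otimes c_l\Big)^{-1}\sum_iA_i\otimes d_{ij},
\end{equation}
while
\begin{equation}\label{eq:dual}
\ph_i^\sharp=I\otimes c_i^*+\sum_j\Big(I-\sum_l\bar b_lR_l\Big)^{-1}R_j\otimes a^*d_{ij}^*.
\end{equation}
\end{proposition}

\begin{proof}
Write $\KK=\Fm\otimes\XX$ and $\hat L_j=L_j\otimes I_\XX$. By \eqref{eq:S} and Lemma~\ref{le:functor}, $R_i\oplus(I\otimes S_i)$ commutes with $V^{\ph,\DD}$, so $\ph_i^\sharp$ commutes with $\hat L_j$. Put $\epsilon x=\vac\otimes x$ for $x\in\XX$, and $u=K_\ph\vac$. Since $S$ is unitary,
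\[
\KK=\epsilon\XX\oplus\bigoplus_j\hat L_j\KK=\CCC u\oplus\bigoplus_i\ph_i^\sharp\KK.
\]
Substituting each decomposition in the other, we see that the rows
\[
[\epsilon\ \ \hat L_1u\ \cdots\ \hat L_mu]\quad\text{and}\quad[u\ \ \ph_1^\sharp\epsilon\ \cdots\ \ph_n^\sharp\epsilon]
\]
are isometries with the same range, the orthogonal complement of $\bigoplus_{i,j}\ph_i^\sharp\hat L_j\KK$. The first is therefore the second multiplied by a unitary $Y$. Writing this out for $Y$ and for $Y^*$ gives
\begin{align}
\epsilon&=ua+\sum_i\ph_i^\sharp\epsilon c_i,&\hat L_ju&=b_ju+\sum_i\ph_i^\sharp\epsilon d_{ij},\label{eq:Y}\\
u&=\epsilon a^*+\sum_j\bar b_j\hat L_ju,&\ph_i^\sharp\epsilon&=\epsilon c_i^*+\sum_j\hat L_ju\,d_{ij}^*.\label{eq:Ystar}
\end{align}

We have $K_\ph^*\hat L_j=\ph_jK_\ph^*$, $K_\ph^*\ph_i^\sharp=R_iK_\ph^*$ and $K_\ph^*u=\vac$. Apply $K_\ph^*$ to \eqref{eq:Y}. Comparing coefficients in the first relation yields
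\begin{equation}\label{eq:gamma}
K_\ph^*\epsilon x=\sum_w(ac_wx)\,e_w,
\end{equation}
and the second then becomes $\ph_j\vac=b_j\vac+\sum_{w,i}(ac_wd_{ij})\,e_{wi}$. This proves \eqref{eq:real}, and shows that $b=\ph(0)$.

As $\|b\|<1$, the first relation in \eqref{eq:Ystar} gives $u=(I-\sum_l\bar b_lL_l)^{-1}\vac\otimes a^*$, which equals $(I-\sum_l\bar b_lR_l)^{-1}\vac\otimes a^*$. Hence $\hat L_ju=(I-\sum_l\bar b_lR_l)^{-1}R_j\vac\otimes a^*$. By the second relation in \eqref{eq:Ystar}, the two sides of \eqref{eq:dual} agree on $\vac\otimes\XX$. Both are multianalytic, so they are equal.
\end{proof}

\subsection{The inner case: finite Blaschke rows}\label{ss:inner}
We call $\ph$ \emph{inner} if it is isometric. Then $\DD=\{0\}$, $\XX=\ker\ph^*$, and $U=K_\ph$ is a unitary from $\Fn$ onto $\Fm\otimes\XX$. The \emph{degree} of $\ph$ is $N=\dim\ker\ph^*\ge1$, and a \emph{finite Blaschke row} is an inner map of finite degree. For instance, $(L_w)_{|w|=k}$ is a finite Blaschke row. If $n=1$ and $\ph(z)=z^2$, then $\ph^\sharp$ has the symbol $\left(\begin{smallmatrix}0&\mu\\1&0\end{smallmatrix}\right)$, whose eigenvalues are the two branches of $\ph^{-1}(\mu)$.

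The membership in $\lfr_n$ asserted below is an instance of a general property of rational functions in $\Fn$ \cite{JMS}.

\begin{lemma}\label{le:blaschke}
Let $\ph$ be a finite Blaschke row of degree $N$. Then $m-1=N(n-1)$, the entries of $\ph$ belong to $\lfr_n$, and $\ph(W)$ is unitary for every unitary $n$-multicontraction~$W$.
\end{lemma}

\begin{proof}
Since $Y$ is unitary, $N+m=1+nN$. The space $\XX=\ker\ph^*$ is invariant under each $R_i^*$. It contains $R_i^*\ph_j\vac$, because $\ph_l^*R_i^*\ph_j\vac=\delta_{jl}R_i^*\vac=0$. As $\XX$ is finite dimensional, there is $k$ with $\sum_{|w|=k}\|R_w^*x\|^2\le\frac12\|x\|^2$ for all $x\in\XX$. Iterating, we find that the homogeneous components of $\ph_j\vac$ decay geometrically. Since $\|p(L)\|=\|p(L)\vac\|$ for a homogeneous polynomial $p$, it follows that $\ph_j\in\lfr_n$.

The assignment $L_i\mapsto W_i$ extends to a $*$-representation $\pi$ of $C^*(L)$ (see \cite{Cu}; the case $n=1$ is classical). It annihilates $I-\sum_iL_iL_i^*$, hence all compact operators. Since $\ph^*\ph=I$ and $I-\ph\ph^*$ has finite rank, $\ph(W)=\pi(\ph)$ is unitary.
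\end{proof}

According to \cite[Section 3]{BT}, the automorphisms are the maps \eqref{eq:real} with $\XX=\CCC$, $m=n$, $Y$ unitary and $a\ne0$. The inverse corresponds to $Y^*$, and each automorphism has the form $\ph_j=U_X^*L_jU_X$, where $U_X$ is one of Voiculescu's unitaries. Comparing with Proposition~\ref{pr:dual}, we see that \emph{the automorphisms are exactly the inner maps of degree one}. For them $\ph^\sharp=\ph^{-1}(R)$. Moreover, $U_XU^*$ is a multianalytic unitary, so $U=U_X$ after a suitable identification of $\XX$ with $\CCC$.

\section{Multicontractions and holomorphic maps}\label{se:main}

Let $T$ be an $n$-multicontraction on $\HH$, and let $W$, acting on $\RR$, be the unitary summand of $V^{T,\DD_T}$. Completing the Wold map by the projection onto $\RR$, we get a unitary
\[
[E\ \ \Sigma]=\begin{pmatrix}K_T&\Theta_T\\ \Gamma_T&\Delta_T\end{pmatrix}:\HH\oplus(\Fn\otimes\DD_T)\to(\Fn\otimes\DD_{T^*})\oplus\RR
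\]
which carries $V^{T,\DD_T}$ into $(L\otimes I)\oplus W$.

If $T$ is c.n.c., then $\Delta_T$ has dense range. Indeed, if $\Delta_T^*y=0$, then $0\oplus y=Eh$ for some $h$, and $K_Th=0$ forces $h=0$. Since $\Delta_T^*\Delta_T=I-\Theta_T^*\Theta_T$ and $W_i\Delta_T=\Delta_T(L_i\otimes I)$, in this case $W$ is absolutely continuous, and both $W$ and $\Delta_T$ are determined by $\Theta_T$.

We call the pair $(\ph,T)$ \emph{admissible} if $\ph(W)$ exists. This covers both usual settings of the functional calculus: $T$ c.n.c.\ with $\ph$ arbitrary, and $T$ arbitrary with all $\ph_j\in\lfr_n$. For an admissible pair we have two ``boundary values'',
\[
B=\ph(W):\RR^m\to\RR,\qquad M=\Theta_T(S):\DD\otimes\DD_T\to\DD\otimes\DD_{T^*},
\]
both of them contractions. Put $A'=(\ph\otimes I_{\DD_{T^*}})\oplus B$. By \eqref{eq:inter}, $\ph(T)$ exists, and
\begin{equation}\label{eq:ESigma}
E^*A_j'=\ph_j(T)E^*,\qquad A_j'\Sigma=\Sigma(\ph_j\otimes I_{\DD_T}).
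\end{equation}
The defects of $B$ and $M$ are related as follows.

\begin{lemma}\label{le:defects}
For $\xi\in(\Fn\otimes\DD_T)^m$ we have
\[
M(D_\ph\otimes I)\xi=(D_\ph\otimes I)\Theta_T^{(m)}\xi,\qquad\|D_M(D_\ph\otimes I)\xi\|=\|D_B\Delta_T^{(m)}\xi\|.
\]
\end{lemma}

\begin{proof}
The first relation follows from \eqref{eq:S} and \eqref{eq:inter}. Since $\Sigma$ is an isometry, \eqref{eq:ESigma} gives
\[
\|(D_\ph\otimes I)\xi\|^2=\|D_{A'}\Sigma^{(m)}\xi\|^2=\|(D_\ph\otimes I)\Theta_T^{(m)}\xi\|^2+\|D_B\Delta_T^{(m)}\xi\|^2.
\]
Together with the first relation, this proves the second.
\end{proof}

Let $\ZZ$ be the orthogonal complement of $\ran(D_B\Delta_T^{(m)})$ in $\DD_B$; it is zero when $T$ is c.n.c. By the lemma, the identification
\begin{equation}\label{eq:ident}
D_B\Delta_T^{(m)}\xi=D_M(D_\ph\otimes I)\xi
\end{equation}
makes $\DD_B$ a subspace of $\DD'=\DD_M\oplus\ZZ$. Let
\[
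U'=[K_B\ \ \Theta_B^{\DD'}]:\RR\oplus(\Fm\otimes\DD')\to\Fm\otimes\XX',\qquad\XX'=\DD_{B^*}\oplus(\DD'\ominus\DD_B),
\]
be the corresponding Wold map. On $\GG=\DD_{M^*}\oplus\ZZ$ define $G_1=[D_{M^*}\ \ 0]$ and $G_2=(-M^*)\oplus I_\ZZ$. Then
\begin{equation}\label{eq:julia}
[J\ \ G]=\begin{pmatrix}M&G_1\\ D_M&G_2\end{pmatrix}:(\DD\otimes\DD_T)\oplus\GG\to(\DD\otimes\DD_{T^*})\oplus\DD'
\end{equation}
is unitary, being the direct sum of $I_\ZZ$ and the Julia operator of $M$. We can now state the chain rule.

\begin{theorem}\label{th:main}
Let $\ph\in\cS(n,m)$, and let $(\ph,T)$ be admissible. Then:

{\rm(i)} $\Theta_{\ph(T)}$ is the pure part of
\[
\Xi=\begin{pmatrix}
\Theta_T(\ph^\sharp)&(\Theta_\ph^\DD\otimes I)(I\otimes G_1)\\[3pt]
U'\big(\Delta_T\oplus(I\otimes D_M)\big)(U^*\otimes I)&\Theta_B^{\DD'}(I\otimes G_2)
\end{pmatrix},
\]
which acts from $\Fm\otimes\big((\XX\otimes\DD_T)\oplus\GG\big)$ to $\Fm\otimes\big((\XX\otimes\DD_{T^*})\oplus\XX'\big)$.

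{\rm(ii)} With the isometry $Z_*$ obtained in {\rm(i)},
\[
(I\otimes Z_*)K_{\ph(T)}=\begin{pmatrix}(K_\ph\otimes I)K_T\\ K_B\Gamma_T\end{pmatrix}.
\]
\end{theorem}

\begin{proof}
Put $\EE'=(\DD\otimes\DD_{T^*})\oplus\DD'$, a space which contains $\DD_{A'}$, and
\[
\KK=\big((\Fn\otimes\DD_{T^*})\oplus\RR\big)\oplus(\Fm\otimes\EE').
\]
On $\KK$ consider $V=V^{A',\EE'}$. After regrouping the summands,
\[
V=(V^{\ph,\DD}\otimes I_{\DD_{T^*}})\oplus V^{B,\DD'},
\]
so that $\Pi=(U\otimes I)\oplus U'$ is a Wold map for $V$. By \eqref{eq:ESigma}, $V_j^*E=A_j'^*E=E\ph_j(T)^*$. Thus, once $\HH$ is identified with $E\HH$, $V$ is an isometric dilation of $\ph(T)$.

We now parametrize $\KK\ominus E\HH=\ran\Sigma\oplus(\Fm\otimes\EE')$. Define
\begin{align*}
\Omega_1&=\big(\Sigma\oplus(I\otimes J)\big)(U^*\otimes I_{\DD_T}):\Fm\otimes\XX\otimes\DD_T\to\KK,\\
\Omega_2&=I\otimes G:\Fm\otimes\GG\to\Fm\otimes\EE'\subset\KK.
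\end{align*}
Since $U$ and \eqref{eq:julia} are unitary, $\Omega=[\Omega_1\ \ \Omega_2]$ is an isometry with range $\KK\ominus E\HH$.

Lemma~\ref{le:defects} and \eqref{eq:ident} say that $J(D_\ph\otimes I)=D_{A'}\Sigma^{(m)}$. Hence, by \eqref{eq:ESigma} and Lemma~\ref{le:functor}, $\Sigma\oplus(I\otimes J)$ intertwines $V^{\ph,\DD}\otimes I_{\DD_T}$ with $V$, and so $\Omega_1$ intertwines $L\otimes I$ with $V$. The same is true of $\Omega_2$, because $V$ acts as $L\otimes I$ on $\Fm\otimes\EE'$.

Lemma~\ref{le:purepart} now shows that $\Theta_{\ph(T)}$ is the pure part of $\Pi\Omega$, and that $(I\otimes Z_*)K_{\ph(T)}=\Pi E$. The last equality is (ii). By the definition of $\ph^\sharp$, the $(1,1)$ entry of $\Pi\Omega$ is
\begin{equation}\label{eq:corner}
(U\otimes I)\big(\Theta_T(R)\oplus(I\otimes\Theta_T(S))\big)(U^*\otimes I)=\Theta_T(\ph^\sharp).
\end{equation}
The other three entries are read directly from $\Pi$, $\Omega_1$ and $\Omega_2$, and are those of $\Xi$.
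\end{proof}

The second row and the second column of $\Xi$ disappear when both boundary values are unitary. This happens in the following cases.

\begin{theorem}\label{th:clean}
Let $\ph\in\cS(n,m)$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\|\sum_{|w|=k}T_wT_w^*\|<1$ for some $k$ (for instance, $T$ is strict);
\item[(b)] $\ph$ is inner and $T$ is pure;
\item[(c)] $\ph$ is a finite Blaschke row and $T$ is any multicontraction;
\item[(d)] $n=1$, $\ph$ is inner and $T$ is c.n.c.
\end{enumerate}
Then $\Theta_{\ph(T)}$ is the pure part of $\Theta_T(\ph^\sharp)$. The corresponding isometries $Z:\DD_{\ph(T)}\to\XX\otimes\DD_T$ and $Z_*:\DD_{\ph(T)^*}\to\XX\otimes\DD_{T^*}$ satisfy
\begin{equation}\label{eq:clean}
\Theta_{\ph(T)}=(I\otimes Z_*^*)\Theta_T(\ph^\sharp)(I\otimes Z),\qquad(I\otimes Z_*)K_{\ph(T)}=(K_\ph\otimes I)K_T.
\end{equation}
In cases {\rm(b)--(d)}, $K_\ph=U$ is unitary and $\Theta_T(\ph^\sharp)=(U\otimes I)\Theta_T(U^*\otimes I)$. If $\ph$ is an automorphism, then $Z$ and $Z_*$ are unitary.
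\end{theorem}

\begin{proof}
In each case the pair is admissible. It suffices to check that $B$ and $M$ are unitary, since then $\GG=\XX'=\{0\}$.

In case (a) $T$ is pure, so $\RR=\{0\}$. Let $\mathbf S$ be the unitary row $[S_1\otimes I_\HH\ \cdots\ S_n\otimes I_\HH]$, and omit the factor $I_\DD$ from the notation. We have $\|(\mathbf ST^*)^k\|^2=\|\sum_{|w|=k}T_wT_w^*\|<1$, so $M$ is given by \eqref{eq:theta} with $A=S$. For $x\in\DD\otimes\DD_T$ put $y=(I-\mathbf ST^*)^{-1}\mathbf SD_Tx$. Then
\[
\begin{pmatrix}T^*&D_T\\ D_{T^*}&-T\end{pmatrix}\begin{pmatrix}y\\ x\end{pmatrix}=\begin{pmatrix}\mathbf S^*y\\ Mx\end{pmatrix}.
\]
The matrix is the Julia operator of $T^*$, and $\|\mathbf S^*y\|=\|y\|$; thus $\|Mx\|=\|x\|$. The adjoint $M^*$ has the same form as $M$, with $T^*$ and $\mathbf S^*$ in place of $T$ and $\mathbf S$, so it is also an isometry.

In cases (b)--(d) we have $\DD=\{0\}$. Hence $M$ acts between zero spaces, and \eqref{eq:corner} gives the stated expression for $\Theta_T(\ph^\sharp)$. In case (b), $\RR=\{0\}$. In case (c), $B$ is unitary by Lemma~\ref{le:blaschke}. In case (d), Lemma~\ref{le:defects} and the density of $\ran\Delta_T$ show that $B$ is isometric. Its entries lie in the commutative von Neumann algebra generated by $W$, so they are onto, and $B$ is unitary.

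Finally, let $\ph$ be an automorphism, so that $\XX=\CCC$, $a\ne0$ and $\|c\|<1$. Take the coefficient of $\vac$ in the second relation of \eqref{eq:clean}. By \eqref{eq:gamma},
\[
Z_*D_{\ph(T)^*}=\bar aD_{T^*}\Big(I-\sum_i\bar c_iT_i^*\Big)^{-1},
\]
and the right side has dense range in $\DD_{T^*}$. Thus $Z_*$ is unitary. Then $Z_0=0$, and $Z$ is unitary as well.
\end{proof}

In view of Subsection~\ref{ss:inner}, Theorem 5.1 of \cite{BT} is case (c) in degree one. Case (d) is close to the classical theory \cite{SNF}, and is included for comparison with Theorem~\ref{th:converse}.

\section{Constrained multicontractions}\label{se:constrained}

For a weakly closed two-sided ideal $\Jfr\subset\Lfr_n$, put $\MM_\Jfr=\overline{\Jfr\Fn}$ and $\NN_\Jfr=\Fn\ominus\MM_\Jfr$. The constrained Poisson kernel and characteristic function \cite{P6} are
\[
K_{\Jfr,T}=(P_{\NN_\Jfr}\otimes I)K_T,\qquad\Theta_{\Jfr,T}=(P_{\NN_\Jfr}\otimes I)\Theta_T|\NN_\Jfr\otimes\DD_T.
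\]
We say that $T$ is \emph{subordinate} to $\Jfr$ if $\ran K_T\subset\NN_\Jfr\otimes\DD_{T^*}$. Since $K_T^*(f\otimes I)=f(T)K_T^*$, this covers both kinds of constraint considered in \cite{BT}: a c.n.c.\ $T$ annihilated by $\Jfr$, and an arbitrary $T$ annihilated by an ideal of $\lfr_n$ whose weak closure is $\Jfr$.

As $\ph$ is pure, $g(\ph)\in\Lfr_n$ exists for every $g\in\Lfr_m$. For an ideal $\Jfr'\subset\Lfr_m$, let $\ph^\sharp_{\Jfr'}$ be the compression of $\ph^\sharp$ to $\NN_{\Jfr'}\otimes\XX$. It is given by \eqref{eq:dual}, with each $R_j$ replaced by its compression to $\NN_{\Jfr'}$.

\begin{theorem}\label{th:constrained}
Let $\ph$ and $T$ be as in Theorem~\ref{th:clean}. Suppose that $T$ is subordinate to $\Jfr$, and that $g(\ph)\in\Jfr$ for all $g\in\Jfr'$. Then $\ph(T)$ is subordinate to $\Jfr'$, and
\begin{gather*}
(I\otimes Z_*)K_{\Jfr',\ph(T)}=(K_\ph\otimes I)K_{\Jfr,T},\\
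\Theta_T(\ph^\sharp_{\Jfr'})=(I\otimes Z_*)\Theta_{\Jfr',\ph(T)}(I\otimes Z^*)+I\otimes Z_0.
\end{gather*}
\end{theorem}

\begin{proof}
From $K_\ph^*(g\otimes I)=g(\ph)K_\ph^*$ we get $K_\ph^*(\MM_{\Jfr'}\otimes\XX)\subset\MM_\Jfr$, that is, $K_\ph\NN_\Jfr\subset\NN_{\Jfr'}\otimes\XX$. The subordination and the first formula now follow from \eqref{eq:clean}.

The space $\MM_{\Jfr'}\otimes\XX$ is invariant under $\ph^\sharp$. Therefore the compression of $\Theta_T(r\ph^\sharp)$ by $P_{\NN_{\Jfr'}}\otimes I$ is $\Theta_T(r\ph^\sharp_{\Jfr'})$. Letting $r\to1$ and using \eqref{eq:purepart}, we obtain the second formula.
\end{proof}

If $\ph$ is an automorphism and $\Jfr'=U\Jfr U^*$, then $\NN_{\Jfr'}=U\NN_\Jfr$ and $\Theta_T(\ph^\sharp_{\Jfr'})=(U\otimes I)\Theta_{\Jfr,T}(U^*\otimes I)$. We recover in this way \cite[Theorem 6.2]{BT}.

\section{Substitution rules}\label{se:converse}

One may ask whether a better choice of $\ph^\sharp$ would make the corrections in Theorem~\ref{th:main} unnecessary. To show that it would not, we allow a very wide choice. We say that $\ph$ \emph{has a substitution rule at $T$} if there are a Hilbert space $\YY$ and an $n$-multicontraction $\psi$ on $\Fm\otimes\YY$, both possibly depending on $T$, such that $\Theta_T(\psi)$ exists and has $\Theta_{\ph(T)}$ as its pure part.

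\begin{theorem}\label{th:converse}
Let $\ph\in\cS(n,m)$.

{\rm(i)} $\ph$ has a substitution rule at every pure $T$ if and only if it is inner.

{\rm(ii)} If $n\ge2$, then $\ph$ has a substitution rule at every c.n.c.\ $T$ if and only if it is a finite Blaschke row.

{\rm(iii)} If $m=n\ge2$, then $\ph$ has a substitution rule at every c.n.c.\ $T$ if and only if it is an automorphism.
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem~\ref{th:clean}, and (iii) follows from (ii) because $m-1=N(n-1)$. For necessity in (i), take $T=L$. Then $\DD_T=\{0\}$, so $\DD_\ph=\DD_{\ph(T)}=\{0\}$ and $\ph$ is inner.

In (ii) we therefore know that $\ph$ is inner. We first show, by testing the rule on one more multicontraction, that $\ph(W^\circ)$ has dense range.

Using \eqref{eq:grading}, let $D$ act on $\WW_k$ as the scalar $\delta_k=2^{-|k|-1}$. Put $\alpha_k=(1-\delta_k^2)^{1/2}$ and
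\[
T_i=(I-D^2)^{1/2}W_i^\circ.
\]
Then $D_{T^*}=D$ and $D_T=W^{\circ*}DW^\circ$ are injective. Hence $T$ is c.n.c., $\DD_{T^*}=\WW$ and $\DD_T=\WW^n$. Also, $\|T-W^\circ\|\le\frac14$. The operator $\Lambda$ which acts on $\WW_k$ as $\prod_{l\le k}\alpha_l$ is bounded and invertible, and $T_i=\Lambda W_i^\circ\Lambda^{-1}$.

Let $\psi$ be any $n$-multicontraction, on a space $\KK$. For $p\ge0$, the term of degree $p+1$ in the series of $\Theta_T(\psi)$ is
\[
(I\otimes D)\Big(\sum_i\psi_i\otimes T_i^*\Big)^p[\psi_1\otimes I\ \cdots\ \psi_n\otimes I](I\otimes D_T).
\]
It maps $\KK\otimes\WW_k^n$ into $\KK\otimes\WW_{k-p}$, with norm at most $\delta_{k+1}\delta_{k-p}\le2^{-p-3}$. These subspaces are orthogonal for different $k$, so the whole term has norm at most $2^{-p-3}$. Summing over $p$, we get $\|\Theta_T(\psi)+I\otimes W^\circ\|\le\frac12$. Thus $\Theta_T(\psi)$ is invertible, whatever $\psi$ is.

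It follows that $\Theta_{\ph(T)}$ is onto. Its constant coefficient is then also onto, which means that $\DD_{\ph(T)^*}\subset\ran\ph(T)$. Since $\ker\ph(T)^*\subset\DD_{\ph(T)^*}$, this kernel is zero. As $\ph_j(T)=\Lambda\ph_j(W^\circ)\Lambda^{-1}$, the row $\ph(W^\circ)$ has dense range.

Now let $P$ be the projection of $\Fn$ onto $\ker\ph^*$. On $\WW^{[k]}$ the tuple $\ph(W^\circ)$ acts as $\ph\otimes I$. The increasing union of the spaces $\ran\ph\otimes(\CCC^n)^{\otimes k}$ is therefore dense in $\WW$. A vector $x\in\Fn=\WW^{[0]}$ is represented in $\WW^{[k]}$ by $n^{-k/2}\sum_{|w|=k}R_wx\otimes e_w$. Computing its distance to these spaces, we obtain
\begin{equation}\label{eq:dist}
\lim_{k\to\infty}n^{-k}\sum_{|w|=k}\|PR_wx\|^2=0.
\end{equation}

Take orthonormal vectors $x_1,\dots,x_q\in\ker\ph^*$. The $qn^k$ vectors $R_wx_l$, $|w|=k$, are orthonormal. The vectors $R_v\ph_j\vac$ form an orthonormal basis of $\ran\ph$. Those with $|v|\ge k$ are orthogonal to all the $R_wx_l$, because $R_w^*R_v\ph_j\vac\in\ran\ph$. By Bessel's inequality,
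\[
\sum_{l}\sum_{|w|=k}\|(I-P)R_wx_l\|^2=\sum_j\sum_{|v|<k}\ \sum_l\sum_{|w|=k}|\<R_wx_l,R_v\ph_j\vac\>|^2\le m\,\frac{n^k-1}{n-1}.
\]
Divide by $n^k$ and let $k\to\infty$. By \eqref{eq:dist}, $q\le m/(n-1)$. Hence $\ph$ has finite degree.
\end{proof}

The hypothesis $n\ge2$ cannot be dropped: by Theorem~\ref{th:clean}(d), in one variable every nonconstant inner function has a substitution rule at every c.n.c.\ contraction.

\section{Curvature}\label{se:curvature}

In this section $n\ge2$. For a multicontraction with $\dim\DD_{T^*}<\infty$, Popescu \cite{P5} and Kribs \cite{Kr} defined
\[
\curv T=\lim_{k\to\infty}\frac{\tr\big(I-\sum_{|w|=k}T_wT_w^*\big)}{1+n+\dots+n^{k-1}}.
\]
It is asked in \cite{P7} whether $\curv\ph(T)=\curv T$ for all pure $T$ and all automorphisms $\ph$. We need a formula of the type used in \cite{P5,P6}. For $g=\sum_w\hat g_wR_w\in\Rfr_n$, set $\|g\|_\circ^2=\sum_wn^{-|w|}|\hat g_w|^2$. If $P_l$ is the projection onto $(\CCC^n)^{\otimes l}$, then
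\begin{equation}\label{eq:trace}
n^{-l}\tr(P_lgg^*)=n^{-l}\sum_v\|P_lge_v\|^2=\sum_{|w|\le l}n^{-|w|}|\hat g_w|^2,
\end{equation}
which increases to $\|g\|_\circ^2$ as $l\to\infty$.

\begin{lemma}\label{le:curv}
If $\dim\DD_{T^*}=1$ and $I-K_TK_T^*=\sum_\beta g_\beta g_\beta^*$ with $g_\beta\in\Rfr_n$, then $\curv T=1-\sum_\beta\|g_\beta\|_\circ^2$.
\end{lemma}

\begin{proof}
The numerator in the definition of the curvature is $\sum_{l<k}\tr(P_lK_TK_T^*)$. By \eqref{eq:trace} and monotone convergence, $n^{-l}\tr(P_lK_TK_T^*)$ tends to $1-\sum_\beta\|g_\beta\|_\circ^2$.
\end{proof}

We may always take for the $g_\beta$ the entries of the row $\Theta_T$. Thus $0\le\curv T\le1$ when $\dim\DD_{T^*}=1$, and $\curv T=1$ exactly when $\Theta_T=0$. Subspaces spanned by words were used in \cite{P5,Kr} to produce prescribed values of the curvature. We combine that device with a pair of mutually singular measures.

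\begin{theorem}\label{th:curv}
Let $\ph$ be an automorphism with $\ph(0)\ne0$. When $T$ runs over the pure multicontractions with $\dim\DD_{T^*}=1$, the set of pairs $(\curv T,\curv\ph(T))$ is exactly $[0,1)^2\cup\{(1,1)\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:clean}, $\Theta_T=0$ if and only if $\Theta_{\ph(T)}=0$, and this occurs for $T=L$. It remains to attain a given $(\kappa,\kappa')\in[0,1)^2$.

Multiplying the row $T$ by a unitary $n\times n$ matrix does not change $\sum_{|w|=k}T_wT_w^*$. Composing $\ph$ with such maps on both sides, we may assume that it corresponds to $Y=\left(\begin{smallmatrix}s&t\\-t&s\end{smallmatrix}\right)\oplus I_{n-1}$, where $t=\|\ph(0)\|$ and $s=\sqrt{1-t^2}$. Then $\psi=\ph^\sharp=URU^*=\ph^{-1}(R)$ is given by
\[
\psi_1=(I-tR_1)^{-1}(R_1-tI),\qquad\psi_i=s(I-tR_1)^{-1}R_i\quad(i\ge2).
\]

Let $\mathbf C=\{1,\dots,n\}^{\mathbb N}$, and let $[w]$ be the set of sequences beginning with $w$. The operator $\psi_w\psi_w^*-\sum_i\psi_{wi}\psi_{wi}^*$ has rank one, so \eqref{eq:trace} gives $\|\psi_w\|_\circ^2=\sum_i\|\psi_{wi}\|_\circ^2$. Hence there is a Borel probability measure $\nu_t$ on $\mathbf C$ with $\nu_t([w])=\|\psi_w\|_\circ^2$. The same construction with $t=0$ gives the uniform measure, $\nu_0([w])=\|R_w\|_\circ^2$.

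We claim that $\nu_t$ and $\nu_0$ have no atoms and are mutually singular. Call a word $1^ki$, with $k\ge0$ and $i\ne1$, a \emph{block}. We have $\psi_{1^ki}=f_k(R_1)R_i$, where the functions $f_k(z)=s(z-t)^k(1-tz)^{-k-1}$ form an orthonormal basis of $H^2$. When a product of such factors is expanded, distinct terms yield distinct words. Therefore
\[
\nu_t([1^{k_1}i_1\cdots1^{k_p}i_p])=\prod_{l=1}^pq_t(k_l),\qquad q_t(k)=\sum_{r\ge0}n^{-r-1}|\hat f_k(r)|^2.
\]
Since $\sum_k|\hat f_k(r)|^2=1$, we have $(n-1)\sum_kq_t(k)=1$. So, with respect to $\nu_t$, almost every sequence splits into infinitely many blocks, and these blocks are independent and identically distributed. The one-letter block $2$ has probability
\[
q_t(0)=\frac{1-t^2}{n-t^2}\in(0,1).
\]
In particular, there are no atoms. Moreover, $q_t(0)<1/n=q_0(0)$. By the strong law of large numbers, applied to the frequency of this block, $\nu_0$ and $\nu_t$ are carried by disjoint Borel sets $C_0$ and $C_t$. This proves the claim.

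By inner regularity, $C_0$ contains a compact set $F'$ with $\nu_0(F')>\kappa$. Let $\sigma:\mathbf C\to[0,1]$ be the continuous, at most two-to-one map given by expansion in base $n$. The function $x\mapsto\nu_0(F'\cap\sigma^{-1}[0,x])$ is continuous and vanishes at $0$. Hence there is a compact $F_0\subset C_0$ with $\nu_0(F_0)=\kappa$. Similarly, there is a compact $F_t\subset C_t$ with $\nu_t(F_t)=\kappa'$. The compact set $F=F_0\cup F_t$ satisfies $\nu_0(F)=\kappa$ and $\nu_t(F)=\kappa'$.

Write $\mathbf C\setminus F$ as a disjoint union of sets $[w]$, $w\in\cA$, where all words in $\cA$ are nonempty. No word of $\cA$ begins with another, so the isometries $R_w$, $w\in\cA$, have orthogonal ranges. Let $T$ be the compression of $L$ to
\[
\HH=\Fn\ominus\bigoplus_{w\in\cA}R_w\Fn.
\]
This space is invariant under the $L_i^*$ and contains $\vac$. Thus $T$ is pure, $\DD_{T^*}=\CCC\vac$, and $K_T$ is the inclusion of $\HH$ in $\Fn$. Using \eqref{eq:clean}, we get
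\[
I-K_TK_T^*=\sum_{w\in\cA}R_wR_w^*,\qquad I-K_{\ph(T)}K_{\ph(T)}^*=\sum_{w\in\cA}\psi_w\psi_w^*.
\]
By Lemma~\ref{le:curv}, $\curv T=\nu_0(F)=\kappa$ and $\curv\ph(T)=\nu_t(F)=\kappa'$.
\end{proof}

The choice $\cA=\{1\}$ already answers the question in \cite{P7}: it gives $\curv T=(n-1)/n$ and $\curv\ph(T)=(n-1)(1-t^2)/(n-t^2)$. We can also determine all self-maps that preserve the curvature.

\begin{corollary}
Let $\ph\in\cS(n,n)$. Suppose that $\dim\DD_{\ph(T)^*}<\infty$ and $\curv\ph(T)=\curv T$ for every pure $T$ with $\dim\DD_{T^*}=1$. Then $\ph$ is multiplication by a unitary $n\times n$ matrix.
\end{corollary}

\begin{proof}
Take $T=L$. Then $N=\dim\DD_{\ph^*}$ is finite and $\curv\ph=1$; also $N\ge1$, by Lemma~\ref{le:pure}. Since $\ph$ commutes with the $R_i$,
\[
D_{\ph^*}^2+\sum_j\ph_jP_0\ph_j^*=P_0+\sum_iR_iD_{\ph^*}^2R_i^*.
\]
Comparing ranks gives $N+n\ge1+nN$, so $N=1$. Now $\curv\ph=1$ means that $\Theta_\ph=0$. But $\ph$ is pure, so $\Theta_\ph$ is an isometry, and thus $\DD_\ph=\{0\}$. Therefore $\ph$ is inner of degree one, that is, an automorphism. By Theorem~\ref{th:curv}, $\ph(0)=0$. Then $b=0$ and $c=0$ in \eqref{eq:real}, and $\ph$ is multiplication by the unitary matrix $ad$.
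\end{proof}

\end{document}
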